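\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[top=30truemm,bottom=30truemm,left=20truemm,right=20truemm]{geometry}
\usepackage{hyperref}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Def-Prop}[Thm]{Definition-Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}
\newtheorem{Ex}[Thm]{Example}

\newcommand{\calA}{\mathcal{A}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\calQ}{\mathcal{Q}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\calW}{\mathcal{W}}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\calY}{\mathcal{Y}}
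\newcommand{\ovcalF}{\overline{\calF}}
\newcommand{\ovcalT}{\overline{\calT}}
\newcommand{\sfD}{\mathsf{D}}
\newcommand{\rmf}{\mathrm{f}}
\newcommand{\rmt}{\mathrm{t}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\TF}{\mathsf{TF}}
\DeclareMathOperator{\Hom}{\mathsf{Hom}}
\DeclareMathOperator{\End}{\mathsf{End}}
\DeclareMathOperator{\Ext}{\mathsf{Ext}}
\DeclareMathOperator{\Ker}{\mathsf{Ker}}
\DeclareMathOperator{\Image}{\mathsf{Im}}
\DeclareMathOperator{\module}{\mathsf{mod}} \renewcommand{\mod}{\module}
\DeclareMathOperator{\proj}{\mathsf{proj}}
\DeclareMathOperator{\Filt}{\mathsf{Filt}}
\renewcommand{\epsilon}{\varepsilon}
\numberwithin{equation}{section}

\begin{document}
\title{The interval neighborhoods of non-rigid TF equivalence classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ be a finite dimensional algebra over a field.
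Asai proved that the TF equivalence classes in the closed interval
neighborhood of a silting cone $C^\circ(U)$ correspond $2^{|U|}:1$
to those of the $\tau$-tilting reduction at $U$.
We remove the rigidity hypothesis from this theorem.
For every $\theta \in K_0(\proj A)$, the TF equivalence classes in the closed
interval neighborhood $D(\theta)$ correspond $2^m:1$ to those of
bounded additive functions on the semistable subcategory $\calW_\theta$,
where $m$ is the dimension of the class of $\theta$.
The inverse is given by an explicit map with finitely many linear pieces.
For an arbitrary real $\theta$, we decompose $D(\theta)$ as a product,
and obtain a $2^m:1$ correspondence for a suitable $m$ whenever $A$ is
torsionless-finite or has at most three simple modules.
The analogous statement for abelian length categories is false.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

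\section{Introduction}

\subsection{Background: the neighborhoods of silting cones}

Let $A$ be a finite dimensional algebra over a field $K$.
An element $\theta$ of the real Grothendieck group $K_0(\proj A)_\R$
is an additive function on $\mod A$.
It determines two torsion pairs $(\ovcalT_\theta,\calF_\theta)$ and
$(\calT_\theta,\ovcalF_\theta)$ \cite{BKT}, and King's
\emph{semistable subcategory}
$\calW_\theta=\ovcalT_\theta \cap \ovcalF_\theta$ \cite{K}.
Elements with the same two torsion pairs are called
\emph{TF equivalent} \cite{A}.
The best understood classes are the cones $C^\circ(U)$ of basic 2-term
presilting complexes $U$, whose elements are called \emph{rigid}.
Non-rigid elements exist as soon as $A$ has infinitely many bricks
\cite[Theorem 4.7]{A}.

Asai described the TF equivalence near $C^\circ(U)$ in terms of
the set $\TF_B$ of TF equivalence classes of Jasso's
\emph{$\tau$-tilting reduction} $B$ at $U$ \cite{Jasso}.
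The classes in the open interval neighborhood $D^\circ(U)$
are in bijection with $\TF_B$ \cite[Theorem 4.5]{A}.
Those in its closure $D(U)$ are in bijection with
$2^{\{1,\ldots,|U|\}} \times \TF_B$ by means of a piecewise linear map
\cite[Theorem 1.2]{A-nbd}.
The proof of the latter theorem uses the facets of the polyhedral cone $D(U)$
and the two Bongartz completions of $U$, so it depends on rigidity throughout.

For non-rigid $\theta$, earlier results concern the class of $\theta$ itself.
Asai-Iyama \cite{AsI1} computed it from canonical decompositions
for lattice points of hereditary and $E$-tame algebras.
Yan-Zhu showed that this description fails in general \cite{YZ1}.
They then proved that the closure $C(\theta)$ of the class is always a
simplicial cone. If $\theta$ is \emph{integral}, that is, integer-valued on
$\mod A$, then $C(\theta)$ is generated by integral elements and
the class is its relative interior \cite[Theorem A]{YZ2}.
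We determine the classes which lie around $C(\theta)$.

\subsection{The main result for integral elements}

The following sets extend the ones attached to $U$ in \cite{A-nbd}.

\begin{Def}
Let $\theta \in K_0(\proj A)_\R$.
Its \emph{interval neighborhoods} and its \emph{link} are
\begin{align*}
D(\theta)&:=\{\eta \in K_0(\proj A)_\R \mid
\calT_\theta \subset \ovcalT_\eta,\ \calF_\theta \subset \ovcalF_\eta\},\\
D^\circ(\theta)&:=\{\eta \in K_0(\proj A)_\R \mid
\calT_\theta \subset \calT_\eta,\ \calF_\theta \subset \calF_\eta\},\\
L(\theta)&:=\{\eta \in D(\theta) \mid
\text{$\eta-\zeta \notin D(\theta)$ for all nonzero $\zeta \in C(\theta)$}\}.
\end{align*}
We write $\pi \colon K_0(\proj A)_\R \to
K_0(\calW_\theta)_\R^*:=\Hom_\Z(K_0(\calW_\theta),\R)$
for the restriction map, and put $P(\theta):=\pi(D(\theta))$.
\end{Def}

The relation $\eta \in D(\theta)$ is called TF compatibility in \cite{YZ2}.
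If $\theta$ is not rigid, then $D(\theta)$ can have empty interior,
and $\calW_\theta$ can have infinitely many simple objects.
Still $\calW_\theta$ is an abelian length category, so
$K_0(\calW_\theta)_\R^*$ has its own TF equivalence.
We write $\TF_A^\Gamma$ or $\TF_{\calW_\theta}^\Gamma$ for the set of classes
of the TF equivalence restricted to a subset $\Gamma$.

We call $W \in \calW_\theta$ \emph{cyclic} if some homomorphism $A \to W$
factors through no proper subobject of $W$ in $\calW_\theta$.
We call it \emph{cocyclic} if some homomorphism
$W \to A^*:=\Hom_K(A,K)$ kills no nonzero subobject of $W$ in $\calW_\theta$.
An element of $K_0(\calW_\theta)_\R^*$ is \emph{bounded} if it is bounded
below on the cyclic objects and bounded above on the cocyclic objects.

\begin{Thm}\label{Thm_integral}
Let $A$ be any finite dimensional algebra, and
$\theta \in K_0(\proj A)_\R$ be any integral element.
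Let $\theta_1,\ldots,\theta_m$ be the primitive integral generators
of the rays of $C(\theta)$.
\begin{enumerate}
\item
The following map is bijective:
\begin{align*}
\TF_A^{D(\theta)} \to 2^{\{1,\ldots,m\}} \times \TF_{\calW_\theta}^{P(\theta)},
\quad E \mapsto (\{i \mid E \subset D^\circ(\theta_i)\},\pi(E)).
\end{align*}
\item
There are complexes $X_1,\ldots,X_m$ and modules
$M_1,\ldots,M_m \in \calW_\theta$ such that the equations
\begin{align*}
\pi(\rho(\xi))=\xi, \quad
\rho(\xi)(X_i)=\max\{\xi(N) \mid
\text{$N \subset M_i$ in $\calW_\theta$}\} \quad (i \in \{1,\ldots,m\})
\end{align*}
define a bijection $\rho \colon P(\theta) \to L(\theta)$.
The map $\rho$ has finitely many linear pieces, and is linear on each
TF equivalence class. The inverse of the map in (1) is
$(I,E) \mapsto \sum_{i \in I}\R_{>0}\theta_i+\rho(E)$.
\item
The set $P(\theta)$ consists of all bounded elements of
$K_0(\calW_\theta)_\R^*$, and is a union of TF equivalence classes.
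\end{enumerate}
\end{Thm}

For $\theta=[U]$, we have $D(\theta)=D(U)$, $m=|U|$,
$\calW_\theta \simeq \mod B$ and $P(\theta)=K_0(\proj B)_\R$ by \cite{A}.
Hence Theorem \ref{Thm_integral} contains \cite[Theorem 1.2]{A-nbd},
which is not used in our proof.
The classes in $D(\theta)$ need not contain rational points,
so the theorem also gives information on irrational classes:
each of them is open in all rational directions of its closure.

\begin{Cor}\label{Cor_open}
Let $\eta \in K_0(\proj A)_\R$, and let $\theta \in C(\eta)$ be integral.
Then $\eta-\epsilon\theta$ is TF equivalent to $\eta$
for all sufficiently small $\epsilon>0$.
\end{Cor}

\subsection{Arbitrary real elements}

An algebra is \emph{torsionless-finite} if its projective modules have
only finitely many indecomposable submodules up to isomorphism.
Examples are all hereditary algebras, all algebras with radical square zero
and all string algebras; see Remark \ref{Rem_examples}.
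For these algebras, no condition on $\theta$ is needed.

\begin{Thm}\label{Thm_real}
Let $A$ be any finite dimensional algebra, and
$\theta \in K_0(\proj A)_\R$ be any element.
\begin{enumerate}
\item
The addition $C(\theta) \times L(\theta) \to D(\theta)$ and
the map $\pi \colon L(\theta) \to P(\theta)$ are bijective.
Let $\rho$ be the inverse of the latter.
Sending $(E,E')$ to the class containing $E+\rho(E')$ gives a surjection
\begin{align*}
\Psi \colon \TF_A^{C(\theta)} \times \TF_{\calW_\theta}^{P(\theta)}
\to \TF_A^{D(\theta)}.
\end{align*}
\item
Assume that $E'$ contains a nonnegative linear combination of integer-valued
elements of $P(\theta)$, for instance an interior point of $P(\theta)$
in $\Image \pi$. Then the sets $E+\rho(E')$ for $E \in \TF_A^{C(\theta)}$
are pairwise distinct TF equivalence classes.
\item
Assume that $A$ is torsionless-finite or has at most three simple modules.
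Let $E_1,\ldots,E_m$ be the classes $E \subset C(\theta)$ with
$\overline{E}=E \sqcup \{0\}$. Then the following map is bijective:
\begin{align*}
2^{\{1,\ldots,m\}} \times \TF_{\calW_\theta}^{P(\theta)} \to \TF_A^{D(\theta)},
\quad (I,E') \mapsto \sum_{i \in I}E_i+\rho(E').
\end{align*}
\end{enumerate}
\end{Thm}

In (3) we count minimal classes instead of rays, because
a TF equivalence class containing two boundary rays of its closure
is announced in \cite[Subsection 1.4]{YZ2}.

We have not been able to decide whether (3) holds for all algebras.
By the two theorems, a failure of the injectivity of $\Psi$ would require
an algebra which is not torsionless-finite and has at least four simple modules,
an element $\theta$ whose class has no rational point,
and a class $E'$ without rational points in the boundary of $P(\theta)$.

\subsection{The finiteness behind the correspondence}

The reduction inside $D^\circ(\theta)$ is a formal consequence of the
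description of the torsion classes between $\calT_\theta$ and $\ovcalT_\theta$
by those of $\calW_\theta$ \cite{AP}.
Theorem \ref{Thm_real} (1) is also formal.
We prove it with the heart cones of \cite{BPPW} and a formula of
Riesz-Kantorovich type, close to \cite[Lemma 3.2]{YZ2}.

The difficulty is to keep $L(\theta)$ away from $D^\circ(\theta)$.
For non-rigid $\theta$, the cone $D(\theta)$ is defined by infinitely many
inequalities, and a point of the link might satisfy all of them strictly.
This happens in an abelian length category with three simple objects
(Example \ref{Ex_fail}). So Theorem \ref{Thm_integral} is false in the
setting of \cite{AsI2}.

For algebras and integral $\theta$, Theorem \ref{Thm_finite} shows that
finitely many inequalities cut out $D(\theta)$ from $\pi^{-1}(P(\theta))$.
Its proof considers the endomorphism ring of a simple object in a Serre
quotient of a heart. If this ring is the base field, then we use
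$\dim_K A<\infty$. Otherwise we use a non-scalar endomorphism as if it were a
coordinate on a projective line. Two steps of this argument are modeled on
Langton's semistable reduction \cite{Langton} and on
Willis's minimizing subgroups \cite{Willis}.

\subsection{The organization}

Section \ref{Sec_pre} collects facts on hearts and additive functions.
Section \ref{Sec_link} constructs $\rho$ and reduces the correspondence to a
separation property. We establish this property for integral elements in
Section \ref{Sec_integral}, and for torsionless-finite algebras in
Section \ref{Sec_tf}. Section \ref{Sec_main} contains the proofs of the
statements above and the counterexample for length categories.

\subsection*{Conventions}

The field $K$ is arbitrary unless we say otherwise.
Modules are finitely generated right modules, and
$\sfD(A):=\sfD^{\mathrm{b}}(\mod A)$.
The Euler form identifies $K_0(\proj A)_\R$ with
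$\Hom_\Z(K_0(\sfD(A)),\R)$.
The category $\calX*\calY$ consists of the middle terms of the exact
sequences, or triangles, $X \to Z \to Y$ with $X \in \calX$ and $Y \in \calY$.
Filtrations are finite, and $\Filt \calX$ consists of the objects having a
filtration with factors in $\calX$.
The symbol $\sim$ denotes the TF equivalence.

\section{Preliminary on stability conditions and hearts}\label{Sec_pre}

\subsection{Semistable torsion pairs}

Let $\calA$ be an abelian length category and
$\xi \colon K_0(\calA) \to \R$ a homomorphism.
An object lies in $\calT_\xi$ (resp.~$\ovcalT_\xi$) if $\xi$ is positive
(resp.~nonnegative) on all its nonzero factor objects.
It lies in $\calF_\xi$ (resp.~$\ovcalF_\xi$) if $\xi$ is negative
(resp.~nonpositive) on all its nonzero subobjects.

We use the following facts from \cite[Subsection 3.1]{BKT}.
The pairs $(\ovcalT_\xi,\calF_\xi)$ and $(\calT_\xi,\ovcalF_\xi)$ are torsion
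pairs, and $\calW_\xi:=\ovcalT_\xi \cap \ovcalF_\xi$ is closed under kernels,
cokernels and extensions. We have
$\ovcalT_\xi=\calT_\xi*\calW_\xi$ and $\ovcalF_\xi=\calW_\xi*\calF_\xi$.
Let $\rmt_\xi M$ be the largest subobject of $M$ in $\calT_\xi$, and
$\rmf_\xi M$ be its largest factor object in $\calF_\xi$.
Then $\xi(\rmt_\xi M)$ is the maximum of $\xi$ on the subobjects of $M$.

By \cite[Lemma 2.16]{A}, the closure of the class of
$\theta \in K_0(\proj A)_\R$ is
\begin{align*}
C(\theta)=\{\eta \mid \ovcalT_\theta \subset \ovcalT_\eta,\
\ovcalF_\theta \subset \ovcalF_\eta\}.
\end{align*}
In particular, $\eta \in D^\circ(\theta)$ if and only if $\theta \in C(\eta)$.

The word ``dually'' refers to the duality $X \mapsto X^*[1]$ from $\sfD(A)$ to
$\sfD(A^{\mathrm{op}})$, where $(-)^*:=\Hom_K(-,K)$.
If we define $\theta^\vee$ by $\theta^\vee(X^*[1])=\theta(X)$, then
this duality sends $\calT_\theta$, $\calF_\theta[1]$, $\calW_\theta$ to
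$\calF_{\theta^\vee}[1]$, $\calT_{\theta^\vee}$, $\calW_{\theta^\vee}[1]$,
respectively.

\subsection{Heart cones}

For a torsion pair $(\calT,\calF)$ in $\mod A$, the category
$\calH:=\calF[1]*\calT$ is the heart of a bounded t-structure on $\sfD(A)$,
and $(\calF[1],\calT)$ is a torsion pair in $\calH$ \cite[Chapter I]{HRS}.
We have $K_0(\calH)=K_0(\sfD(A))$, and the short exact sequences in $\calH$
are the triangles with all terms in $\calH$. Therefore
\begin{align}\label{Eq_submodule}
\text{a submodule $M' \in \calT$ of $M \in \calT$ is a subobject
of $M$ in $\calH$.}
\end{align}
The \emph{heart cone} \cite{BPPW} is
\begin{align*}
C(\calH):=\{\eta \mid \text{$\eta \ge 0$ on $\calH$}\}
=\{\eta \mid \calT \subset \ovcalT_\eta,\ \calF \subset \ovcalF_\eta\}.
\end{align*}
Each $\eta \in C(\calH)$ gives a Serre subcategory
\begin{align*}
\calH^\eta:=\{X \in \calH \mid \eta(X)=0\}
=(\calF \cap \calW_\eta)[1]*(\calT \cap \calW_\eta),
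\end{align*}
and $\calH^{\eta+\eta'}=\calH^\eta \cap \calH^{\eta'}$ holds
for $\eta,\eta' \in C(\calH)$.
These subcategories detect the TF equivalence;
compare \cite[Proposition 3.5]{YZ2}.

\begin{Lem}\label{Lem_kernel}
Let $\eta \in C(\calH)$. Then
$C(\eta)=\{\eta' \in C(\calH) \mid \calH^\eta \subset \calH^{\eta'}\}$.
Hence $\eta' \sim \eta$ if and only if
$\eta' \in C(\calH)$ and $\calH^{\eta'}=\calH^\eta$.
\end{Lem}

\begin{proof}
If $\eta' \in C(\eta)$, then $\calT \subset \ovcalT_{\eta'}$,
$\calF \subset \ovcalF_{\eta'}$ and $\calW_\eta \subset \calW_{\eta'}$.
This proves ``$\subset$''.
Conversely, let $\eta' \in C(\calH)$ vanish on $\calH^\eta$.
For $M \in \ovcalT_\eta$, take $0 \to M' \to M \to M'' \to 0$
with $M' \in \calT$ and $M'' \in \calF$.
Then $M'' \in \calF \cap \calW_\eta$, so $\eta'(M)=\eta'(M') \ge 0$.
As $\ovcalT_\eta$ is closed under factor modules,
we get $\ovcalT_\eta \subset \ovcalT_{\eta'}$.
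Dually $\ovcalF_\eta \subset \ovcalF_{\eta'}$.
\end{proof}

\subsection{Minimal extensions and separated pairs}

\begin{Def-Prop}\label{Def_ext}
Let $\calS \subset \calH$ be a Serre subcategory, and $\xi$ be a nonnegative
additive function on $\calS$. The \emph{mass} of a filtration in $\calH$ is
the sum of the values of $\xi$ on those factors which belong to $\calS$.
Let $\widetilde{\xi}(X) \in [0,\infty]$ be the supremum of the masses of the
filtrations of $X \in \calH$.
Then $\widetilde{\xi}$ is additive, extends $\xi$, and is bounded above by
every nonnegative additive extension of $\xi$.
We call it the \emph{minimal extension} of $\xi$.
\end{Def-Prop}

\begin{proof}
Only the additivity needs an argument.
Let $0 \to X' \to X \to X'' \to 0$ be exact.
Concatenating filtrations gives
$\widetilde{\xi}(X) \ge \widetilde{\xi}(X')+\widetilde{\xi}(X'')$.
A filtration of $X$ induces filtrations of $X'$ and $X''$,
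and each of its factors is an extension of the two induced factors.
If a factor is in $\calS$, then so are the two induced ones.
This gives the opposite inequality.
\end{proof}

\begin{Def}
Two elements $\alpha,\beta \in C(\calH)$ are \emph{separated in $\calH$}
if $\calH=\Filt(\calH^\alpha \cup \calH^\beta)$.
\end{Def}

\begin{Lem}\label{Lem_separated}
Let $\alpha,\beta \in C(\calH)$ be separated in $\calH$.
\begin{enumerate}
\item
The addition $C(\alpha) \times C(\beta) \to C(\alpha+\beta)$ is bijective.
\item
Let $\alpha_1,\alpha_2 \in C(\alpha)$ and $\beta_1,\beta_2 \in C(\beta)$.
Then $\alpha_1+\beta_1 \sim \alpha_2+\beta_2$ if and only if
$\alpha_1 \sim \alpha_2$ and $\beta_1 \sim \beta_2$.
\end{enumerate}
\end{Lem}

\begin{proof}
We use Lemma \ref{Lem_kernel} throughout.

(1)
Let $\gamma \in C(\alpha+\beta)$, and let $\alpha_1 \le \gamma$ be the minimal
extension of $\gamma|_{\calH^\beta}$. It vanishes on $\calH^\alpha$,
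since $\gamma$ vanishes on $\calH^\alpha \cap \calH^\beta$.
Thus $\alpha_1 \in C(\alpha)$ and $\gamma-\alpha_1 \in C(\beta)$.
In any such decomposition of $\gamma$, the first summand is zero on
$\calH^\alpha$ and equals $\gamma$ on $\calH^\beta$, so it is unique.

(2)
We have $\calH^{\alpha_j+\beta_j}=\calH^{\alpha_j} \cap \calH^{\beta_j}$.
Conversely, the separation gives
$\calH^{\alpha_j}=\Filt(\calH^\alpha \cup \calH^{\alpha_j+\beta_j})$ and
$\calH^{\beta_j}=\Filt(\calH^\beta \cup \calH^{\alpha_j+\beta_j})$.
\end{proof}

\section{The link $L(\theta)$ in the interval neighborhood $D(\theta)$}
\label{Sec_link}

\subsection{Our strategy}

From now on, we fix $\theta \in K_0(\proj A)_\R$, and put
\begin{align*}
\calW:=\calW_\theta, \quad \calC:=\calF_\theta[1]*\calT_\theta.
\end{align*}
For $\xi \in K_0(\calW)_\R^*$, the categories $\calT_\xi$, $\calF_\xi$
and so on are formed in $\calW$. The definitions give
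\begin{gather}
D(\theta)=\{\eta \mid \text{$\eta \ge 0$ on $\calC$}\}, \quad
C(\theta)=D(\theta) \cap \Ker \pi, \label{Eq_D}\\
\Hom_{\sfD(A)}(\calC,\calW)=0, \quad
\Hom_{\sfD(A)}(\calW[1],\calC)=0. \label{Eq_orth}
\end{gather}
We study each fiber of $\pi|_{D(\theta)}$ inside a single heart cone.

A torsion pair $(\calT',\calF')$ in $\calW$ gives the torsion pair
$(\calT,\calF):=(\calT_\theta*\calT',\calF'*\calF_\theta)$ in $\mod A$.
Its heart $\calH$ satisfies
\begin{align}\label{Eq_adapted}
\calH=\calF'[1]*\calC*\calT', \quad
\theta \in C(\calH) \subset D(\theta), \quad
\calH^\theta=\calF'[1]*\calT'.
\end{align}
By \eqref{Eq_orth},
\begin{align}\label{Eq_sub_C}
\text{if $Z \in \calH^\theta$ is a subobject of an object of $\calC$,
then $Z \in \calT'$.}
\end{align}

\begin{Def}
Such a heart $\calH$ is \emph{adapted} to $\xi \in K_0(\calW)_\R^*$ if
$\calT' \subset \ovcalT_\xi$ and $\calF' \subset \ovcalF_\xi$.
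\end{Def}

Both $(\ovcalT_\xi,\calF_\xi)$ and $(\calT_\xi,\ovcalF_\xi)$ give adapted hearts.
We keep the symbols $\calT',\calF',\calT,\calF$ whenever an adapted heart
is chosen. The formula $\xi(X):=\xi(H^0(X))-\xi(H^{-1}(X))$ defines a
nonnegative additive function on $\calH^\theta$, and
$\widetilde{\xi}$ denotes its minimal extension to $\calH$.

\begin{Prop}\label{Prop_fiber}
Let $\calH$ be adapted to $\xi \in K_0(\calW)_\R^*$.
Then $\xi \in P(\theta)$ if and only if all values of $\widetilde{\xi}$
are finite. In this case, $\rho(\xi):=\widetilde{\xi}$ satisfies
\begin{align*}
D(\theta) \cap \pi^{-1}(\xi)=C(\theta)+\rho(\xi), \quad
L(\theta) \cap \pi^{-1}(\xi)=\{\rho(\xi)\}.
\end{align*}
In particular, $\rho(\xi)$ is independent of $\calH$.
\end{Prop}

\begin{proof}
By \eqref{Eq_D} and \eqref{Eq_adapted}, $D(\theta) \cap \pi^{-1}(\xi)$ is the
set of real-valued nonnegative additive functions on $\calH$ extending
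$\xi|_{\calH^\theta}$. By Definition-Proposition \ref{Def_ext}, this set is
nonempty exactly when $\widetilde{\xi}$ is finite, and then
$\widetilde{\xi}$ is its smallest element.
This and \eqref{Eq_D} give the first equality.
The second one follows because $C(\theta) \subset C(\calH)$ contains no line.
\end{proof}

\subsection{The TF equivalence on $C(\theta) \times L(\theta)$}

We call $\xi \in P(\theta)$ \emph{separated} if $\theta$ and $\rho(\xi)$
are separated in every heart adapted to $\xi$.

\begin{Thm}\label{Thm_product}
Let $\eta=\zeta+\rho(\xi)$ and $\eta'=\zeta'+\rho(\xi')$ with
$\zeta,\zeta' \in C(\theta)$ and $\xi,\xi' \in P(\theta)$.
\begin{enumerate}
\item
If $\zeta \sim \zeta'$ and $\xi \sim \xi'$, then $\eta \sim \eta'$.
\item
If $\eta \sim \eta'$, then $\xi \sim \xi'$.
\item
Assume that $\xi$ is separated. Then $\eta \sim \eta'$ implies
$\zeta \sim \zeta'$. Moreover $P(\theta)$ contains every element of
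$K_0(\calW)_\R^*$ which is TF equivalent to $\xi$.
\end{enumerate}
\end{Thm}

\begin{proof}
Let $\calH$ be adapted to $\xi$. It is adapted to the whole class of $\xi$.
An object of $\calH^\theta$ is killed by $\xi$ exactly when its cohomologies
are in $\calW_\xi$. An object of $\calH$ is killed by $\widetilde{\xi}$ exactly
when $\xi$ kills all its subfactors in $\calH^\theta$. Therefore
\begin{align}\label{Eq_zero}
\text{$\{X \in \calH \mid \widetilde{\xi}(X)=0\}$ depends only on
the TF equivalence class of $\xi$.}
\end{align}

(1) follows from \eqref{Eq_zero}, Lemma \ref{Lem_kernel} and
$\calH^\eta=\calH^\zeta \cap \calH^{\rho(\xi)}$.

(2)
By Lemma \ref{Lem_kernel}, $\eta'$ is nonnegative on every heart adapted
to $\xi$. Hence $\xi' \ge 0$ on $\ovcalT_\xi$ and $\xi' \le 0$ on
$\ovcalF_\xi$, that is, $\ovcalT_\xi \subset \ovcalT_{\xi'}$ and
$\ovcalF_\xi \subset \ovcalF_{\xi'}$. The opposite inclusions hold by symmetry.

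(3)
If $\eta \sim \eta'$, then $\rho(\xi') \sim \rho(\xi)$ by (2) and (1).
So Lemma \ref{Lem_separated} (2) for $\theta$ and $\rho(\xi)$
gives $\zeta \sim \zeta'$.
If $\xi'' \in K_0(\calW)_\R^*$ is TF equivalent to $\xi$, then its minimal
extension is finite on $\calH^\theta$, and is zero on $\calH^{\rho(\xi)}$
by \eqref{Eq_zero}. Thus it is finite on $\calH$, and $\xi'' \in P(\theta)$.
\end{proof}

It remains to prove separation. One case is elementary.

\begin{Prop}\label{Prop_discrete}
Let $\xi=\sum_{j=1}^r c_j\xi_j$, where $c_j>0$ and each
$\xi_j \in P(\theta)$ is integer-valued. Then $\xi$ is separated.
\end{Prop}

\begin{proof}
Each $\rho(\xi_j)$ is integral by its construction. So
$\eta:=\sum_j c_j\rho(\xi_j) \in D(\theta) \cap \pi^{-1}(\xi)$ maps $\calC$
to the monoid $\sum_j c_j\Z_{\ge 0}$, in which every nonempty subset has a
minimum.

Let $\calH$ be adapted to $\xi$, and $X \in \calH$.
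By \eqref{Eq_adapted}, any filtration of $X$ can be refined to one with factors
in $\calC \cup \calH^\theta$, and refining does not decrease the mass.
For the refined filtration, $\eta(X)$ minus the mass is in the monoid above.
Hence some filtration of $X$ has mass exactly $\rho(\xi)(X)$.
Its factors outside $\calH^\theta$ are then killed by $\rho(\xi)$.
\end{proof}

\section{A finiteness theorem for integral elements}\label{Sec_integral}

\subsection{The statement}

In this section, $\theta$ is integral. We use the heart
$\calH_0:=\calN*\calC$, where $\calN:=\calW[1]$.
The subcategory $\calN=\calH_0^\theta$ is Serre, and $(\calN,\calC)$ is a
torsion pair in $\calH_0$ by \eqref{Eq_orth}.
For $N=W[1] \in \calN$, we put $\dim N:=\dim_K W$.

We first recall the description of $C(\theta)$ from \cite[Theorem A]{YZ2}
in the form we need. On the nonzero objects of $\calQ:=\calH_0/\calN$,
the function $\theta$ takes positive integer values, so $\calQ$ is a length
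category. The Jordan-H\"older multiplicities of its simple objects are linearly
independent integral elements of $K_0(\proj A)_\R$.
Thus there are finitely many simple objects $S_1,\ldots,S_m$, and we write
$\theta_1,\ldots,\theta_m$ for their multiplicities.
By Lemma \ref{Lem_kernel}, $C(\theta)=\sum_{i=1}^m \R_{\ge 0}\theta_i$, and
the TF equivalence classes in it are the $2^m$ cones
$\sum_{i \in I}\R_{>0}\theta_i$.
The coefficients of $\theta$ are positive integers. We put
\begin{align*}
\calL_i:=\{X \in \calC \mid \text{$X \simeq S_i$ in $\calQ$}\}
=\{X \in \calC \mid \text{$\theta_j(X)=\delta_{i,j}$ for all $j$}\}.
\end{align*}
It is nonempty, so $\theta_i$ is primitive.
By the second description, the duality respects the categories $\calL_i$.
Nonzero objects of $\calC$ remain nonzero in $\calQ$, so
$\calL_i \subset \calT_\theta \cup \calF_\theta[1]$.

Any nonzero $X \in \calC$ has a subobject $X'$ which is simple in $\calQ$.
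Enlarging $X'$ by the torsion part of $X/X'$, we may assume $X/X' \in \calC$.
By induction, we obtain
\begin{align}\label{Eq_filt}
\calC=\Filt(\calL_1 \cup \cdots \cup \calL_m), \quad
D(\theta)=\{\eta \mid \text{$\eta \ge 0$ on
$\calL_1 \cup \cdots \cup \calL_m$}\}.
\end{align}
These filtrations consist of triangles in $\calC$, so they are filtrations
in every heart containing $\calC$.

\begin{Thm}\label{Thm_finite}
For each $i \in \{1,\ldots,m\}$, there exist $X_i \in \calL_i$ and
$M_i \in \calW$ with the following property.
Every $\eta \in D(\theta)$ attains a minimum $\lambda_i(\eta)$ on $\calL_i$, and
\begin{align*}
\lambda_i(\eta)=\eta(X_i)-\max\{\eta(N) \mid \text{$N \subset M_i$ in $\calW$}\}.
\end{align*}
\end{Thm}

\begin{Ex}
Let $A$ be the path algebra of the quiver with the arrows $1 \to 2$,
$2 \to 3$ and $1 \to 3$, and $\theta(M):=\dim_K M_1-\dim_K M_3$.
Then $\calT_\theta$, $\calW$, $\calF_\theta$ consist of the preinjective,
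regular, preprojective modules, respectively, and $m=1$.
The classes of the objects of $\calL_1$ are $(1,0,0)+k(1,1,1)$ and
$(1,1,0)+k(1,1,1)$ for $k \in \Z$. In the dual coordinates,
\begin{align*}
D(\theta)=\{(x_1,x_2,x_3) \mid x_1+x_2+x_3=0,\ x_1 \ge 0,\ x_1+x_2 \ge 0\},
\end{align*}
and $\lambda_1=(x_1+x_2)-\max\{0,x_2\}$.
Although $K_0(\calW)_\R^*$ is infinite dimensional, $P(\theta)$ is the line with
coordinate $x_2$, and has three classes.
Accordingly $D(\theta)$ has six classes: the origin and the two boundary rays,
which form $L(\theta)$, and their sums with $\R_{>0}\theta$.
\end{Ex}

\subsection{Models of a simple object}

We fix $i$, and write $\calL:=\calL_i$, $S:=S_i$ and $\Delta:=\End_\calQ(S)$.
We compare the objects of $\calL$ by embedding them into one large object.

The left exact contravariant $K$-linear functors from $\calH_0$ to vector
spaces form a Grothendieck category. The Yoneda embedding of $\calH_0$ into it
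is exact, and every object is a filtered colimit of objects of $\calH_0$
\cite{Gabriel}. Since the objects of $\calN$ have finite length, $\calN$ is
closed under subobjects and factor objects in this larger category as well.
The division algebra $\Delta$ acts on the object
\begin{align*}
G:=\Hom_\calQ(-,S).
\end{align*}
A \emph{model} is a subobject of $G$ isomorphic to an object of $\calL$.

\begin{Lem}\label{Lem_model}
\begin{enumerate}
\item
Every object of $\calL$ is isomorphic to a model.
\item
If $Z,Z'$ are models and $0 \ne u \in \Delta$, then $Z+Z'$, $Z \cap Z'$ and $uZ$
are models. In $K_0(\sfD(A))$, we have $[Z+Z']+[Z \cap Z']=[Z]+[Z']$
and $[uZ]=[Z]$. Moreover $G$ is the directed union of all models.
\item
If $Z \subset Z'$ are models, then $Z'/Z \in \calN$, and every subobject
between them is a model.
\end{enumerate}
\end{Lem}

\begin{proof}
A morphism in $\calH_0$ which vanishes in $\calQ$ has its image in $\calN$. Hence
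\begin{align}\label{Eq_faithful}
\text{$\Hom_{\calH_0}(Y,X) \to \Hom_\calQ(Y,X)$ is injective
for $Y \in \calH_0$ and $X \in \calC$.}
\end{align}
So for $X \in \calL$, any isomorphism $X \to S$ in $\calQ$ gives a monomorphism
$X \to G$. This proves (1).

More generally, a nonzero morphism $f \colon X \to G$ with $X \in \calH_0$ is an
epimorphism $X \to S$ in $\calQ$. Represent its kernel by $X' \subset X$ with
$X/X' \in \calC$. Then $X/X' \in \calL$, and it is the image of $f$ by the
previous paragraph. Thus $Z+Z'$ is a model, and $G$ is the union of the models.
The intersection $Z \cap Z'$ is the kernel of $Z \oplus Z' \to Z+Z'$.
So it is a subobject of $Z$ in $\calH_0$ of length one in $\calQ$,
hence a model. The remaining claims are immediate.
\end{proof}

For $\eta \in D(\theta)$, we call $N \in \calN$ \emph{$\eta$-negative} if
$\eta<0$ on all its nonzero factor objects, that is, if
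$N \in \calT_{\pi(\eta)}[1]$. Such objects form a torsion class in $\calN$.

\begin{Lem}\label{Lem_local_min}
Let $Y$ be a model, $\eta \in D(\theta)$ and $\xi:=\pi(\eta)$.
\begin{enumerate}
\item
We have $\Hom_{\sfD(A)}(\calT_\xi,Y)=0$ if and only if $G/Y$ has no nonzero
$\eta$-negative subobject. In this case,
$\eta(Z) \ge \eta(Y)$ for all models $Z \supset Y$.
\item
If $\Hom_{\sfD(A)}(Y,\calF_\xi[1])=0$, then
$\eta(Z) \ge \eta(Y)$ for all models $Z \subset Y$.
\end{enumerate}
\end{Lem}

\begin{proof}
(1)
A nonzero $\eta$-negative subobject of $G/Y$ has the form $Z/Y=W[1]$
with $Z$ a model and $W \in \calT_\xi$. The inclusion $Y \subset Z$ does not
split by \eqref{Eq_orth}, so the connecting morphism $W \to Y$ is nonzero.

Conversely, a nonzero morphism $W \to Y$ with $W \in \calT_\xi$ gives a
non-split sequence $0 \to Y \to E \to W[1] \to 0$ in $\calH_0$.
Let $Z \in \calL$ be the factor object of $E$ by its torsion part.
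Then $Y \to Z$ is a monomorphism which is invertible in $\calQ$,
so we can regard $Z$ as a model containing $Y$.
The object $Z/Y$ is a factor object of $W[1]$, and it is nonzero because
the sequence does not split.

Finally, if $\eta(Z/Y)<0$, then $Z/Y$ has a nonzero $\eta$-negative subobject.

(2)
Write $Y/Z=W[1]$. Then $(\rmf_\xi W)[1]$ is a factor object of $Y$, so
$\rmf_\xi W=0$. Thus $\eta(Z)-\eta(Y)=\xi(W) \ge 0$.
\end{proof}

\subsection{A uniform bound on negative subobjects}

The next lemma plays the role of the termination of Langton's algorithm
\cite{Langton}. The point is that the bound is independent of $\eta$.

\begin{Lem}\label{Lem_Langton}
Assume that $K$ is algebraically closed.
Let $Q$ be a sum of subobjects in $\calN$, and $t$ be an endomorphism of $Q$.
Suppose the following.
\begin{enumerate}
\item[(a)]
There is $s \ge 1$ such that $\Ker(t-a) \in \calN$ and $\dim \Ker(t-a) \le s$
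for all $a \in K$.
\item[(b)]
Each $\eta \in D(\theta)$ is bounded below on the subobjects of $Q$ in $\calN$.
\end{enumerate}
Then a single subobject $Q_0 \in \calN$ of $Q$ contains all
$\eta$-negative subobjects of $Q$ for all $\eta \in D(\theta)$.
\end{Lem}

\begin{proof}
Fix $\eta \in D(\theta)$. For an $\eta$-negative $N \subset Q$, put
$N_k:=N+tN+\cdots+t^kN$. Each $N_k/N_{k-1}$ is a factor object of $N$.
On the nonzero factor objects of $N$, the function $\eta$ takes finitely many
values, all negative. So (b) forces $N_k=N_{k-1}$ for some $k$.
Hence $N$ is contained in a $t$-stable $\eta$-negative subobject.

Now let $N$ be $t$-stable and $\eta$-negative.
As $\End(N)$ is finite dimensional, some product $(t-a_1)\cdots(t-a_r)$
kills $N$. Put $N^j:=(t-a_1)\cdots(t-a_j)N$.
Then $N^{j-1}/N^j$ is a factor object of $N$, so it is $\eta$-negative.
It is also the cokernel of $t-a_j$ on $N^{j-1}$, and has the same dimension
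as the kernel. Therefore (a) gives that
\begin{align}\label{Eq_small}
\text{$N$ is filtered by $\eta$-negative objects of dimension at most $s$.}
\end{align}
The modules of dimension at most $s$ have finitely many classes in
$K_0(\mod A)$. So there is $\delta>0$, independent of $N$, such that
$\eta(N) \le -\delta \dim N$. By (b), $\dim N$ is bounded.
Thus $Q$ has a largest $\eta$-negative subobject $Q_\eta$.
It is $t$-stable, and satisfies \eqref{Eq_small}.

If $\eta,\eta' \in D(\theta)$ have the same sign on each module of dimension
at most $s$, then $Q_\eta$ is $\eta'$-negative by \eqref{Eq_small}.
By symmetry, $Q_\eta=Q_{\eta'}$. So only finitely many $Q_\eta$ occur,
and we let $Q_0$ be their sum.
\end{proof}

\begin{Prop}\label{Prop_upper}
Assume that $K$ is algebraically closed. There is a finite set
$\calY \subset \calL$ such that each $\eta \in D(\theta)$ admits
$Y \in \calY$ with $\Hom_{\sfD(A)}(\calT_{\pi(\eta)},Y)=0$.
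\end{Prop}

\begin{proof}
(i)
Assume $\Delta=K$. For $X \in \calL \cap \calT_\theta$ and
$F[1] \in \calL \cap \calF_\theta[1]$, \eqref{Eq_faithful} gives injections
\begin{align*}
X^* \simeq \Hom_A(X,\rmt_\theta A^*) \to \Hom_\calQ(S,\rmt_\theta A^*), \quad
F \simeq \Hom_A(\rmf_\theta A,F) \to \Hom_\calQ((\rmf_\theta A)[1],S).
\end{align*}
The targets are finite dimensional, since $\calQ$ is a length category and
$\Delta=K$. So the objects of $\calL$ have finitely many classes in
$K_0(\sfD(A))$. The terms of a strictly ascending chain of models have
distinct classes. Hence $G$ itself is a model, and
$\calY:=\{G\}$ works by Lemma \ref{Lem_local_min} (1).

(ii)
Assume that there is $t \in \Delta \setminus K$. For a model $Z$, put
$d(Z):=\dim((Z+tZ)/Z)$. As in \cite{Willis}, we choose a model $X$ for which
$s:=d(X)$ is minimal. Put $c:=[X+tX]-[X]$, and for $k \ge 0$,
\begin{align*}
Z_k:=X+tX+\cdots+t^kX, \quad
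Z_{-k}:=X \cap t^{-1}X \cap \cdots \cap t^{-k}X.
\end{align*}
We claim that
\begin{align}\label{Eq_tidy}
[Z_k]=[X]+kc \quad \text{for all $k \in \Z$.}
\end{align}
Let $k \ge 1$. We have $Z_{k+1}=Z_k+tZ_k$, and $t$ induces an epimorphism
$Z_k/Z_{k-1} \to Z_{k+1}/Z_k$. The target has dimension $d(Z_k) \ge s$,
while $\dim(Z_1/Z_0)=s$. So all these epimorphisms are isomorphisms.
Similarly, $Z_{-k-1}=Z_{-k} \cap t^{-1}Z_{-k}$, and $t$ induces a monomorphism
$Z_{-k}/Z_{-k-1} \to Z_{-k+1}/Z_{-k}$. By Lemma \ref{Lem_model} (2),
every model $Z$ satisfies $[Z]-[Z \cap t^{-1}Z]=[Z+tZ]-[Z]$.
So the source has dimension $d(Z_{-k}) \ge s$, while $Z_0/Z_{-1}$ has class $c$
and dimension $s$. Hence all these monomorphisms are isomorphisms,
and \eqref{Eq_tidy} is proved.

Every $\eta \in D(\theta)$ is nonnegative on all $Z_k$,
so \eqref{Eq_tidy} implies $\eta(c)=0$ and $\eta(Z_k)=\eta(X)$.

Put $R:=\bigcup_{k \ge 0}Z_k$. Then $t$ acts on $G/R$, and we check the
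conditions of Lemma \ref{Lem_Langton}.
For $a \in K$, the element $t-a$ is invertible on $G$, so its kernel on $G/R$
is isomorphic to $R/(t-a)R$. Since $R=X+(t-a)R$, this is a factor object of
$X/(X \cap (t-a)X)$. The latter has class $[X+(t-a)X]-[X]=c$, hence
dimension $s$. This gives (a).
Any subobject $N \in \calN$ of $G/R$ is $(Z+R)/R$ for a model $Z \supset X$.
As $Z/X$ has finite length, $Z \cap R=Z \cap Z_k$ for large $k$.
Then $N \simeq (Z+Z_k)/Z_k$, so $\eta(N) \ge -\eta(Z_k)=-\eta(X)$.
This gives (b).

The same argument applies to $t^{-1}$ and $R':=\bigcup_{k \ge 0}Z'_k$,
where $Z'_k:=X+t^{-1}X+\cdots+t^{-k}X=t^{-k}Z_k$.
Since $Z_k+Z'_k=t^{-k}Z_{2k}$, \eqref{Eq_tidy} gives $[Z_k \cap Z'_k]=[X]$.
Thus $Z_k \cap Z'_k=X$ for all $k \ge 0$, and
$G/X \to G/R \oplus G/R'$ is a monomorphism.

By Lemma \ref{Lem_Langton} for $G/R$ and $G/R'$, a single subobject
$N_0 \in \calN$ of $G/X$ contains all $\eta$-negative subobjects of $G/X$
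for all $\eta \in D(\theta)$. Let $Y_\eta/X$ be the largest $\eta$-negative one.
It is determined by the signs of $\eta$ on the modules of dimension at most
$\dim N_0$, so $\calY:=\{Y_\eta \mid \eta \in D(\theta)\}$ is finite.
Since $G/Y_\eta$ has no nonzero $\eta$-negative subobject,
Lemma \ref{Lem_local_min} (1) finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm_finite}]
It suffices to find, for each $i$, a finite set $\calX_i \subset \calL_i$
on which every $\eta \in D(\theta)$ attains its infimum over $\calL_i$.
Indeed, regard the objects of $\calX_i$ as models, let $X_i$ be their
intersection and $X'_i$ their sum, and write $X'_i/X_i=M_i[1]$.
The values of $\eta$ on the models between $X_i$ and $X'_i$ are the numbers
$\eta(X_i)-\eta(N)$ for $N \subset M_i$ in $\calW$.

(i)
Assume that $K$ is algebraically closed.
Take $\calY \subset \calL_i$ as in Proposition \ref{Prop_upper}.
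Dually, there is a finite set $\calY' \subset \calL_i$ such that each
$\eta \in D(\theta)$ admits $Y' \in \calY'$ with
$\Hom_{\sfD(A)}(Y',\calF_{\pi(\eta)}[1])=0$.
We realize the objects of $\calY \cup \calY'$ as models once and for all.
Let $Y,Y'$ be associated to $\eta$, and $Z$ be any model.
By Lemmas \ref{Lem_model} (2) and \ref{Lem_local_min}, $Z':=Z+Y'$ satisfies
\begin{align*}
\eta(Z')&=\eta(Z)+\eta(Y')-\eta(Z \cap Y') \le \eta(Z),\\
\eta(Z' \cap Y)&=\eta(Z')+\eta(Y)-\eta(Z'+Y) \le \eta(Z').
\end{align*}
The model $Z' \cap Y$ lies between $Y' \cap Y$ and $Y$.
The models in these finitely many intervals have finitely many classes
in $K_0(\sfD(A))$, and we let $\calX_i$ contain one model of each class.

(ii)
In general, let $\overline{K}$ be an algebraic closure,
$\overline{A}:=A \otimes_K \overline{K}$, and
$\overline{\eta} \in K_0(\proj \overline{A})_\R$ be the image of $\eta$.
Then $\overline{\eta}(M \otimes_K \overline{K})=\eta(M)$ for $M \in \mod A$.
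Each $N \in \mod \overline{A}$ is $N_0 \otimes_{K'} \overline{K}$ for a finite
extension $K'/K$ and an $(A \otimes_K K')$-module $N_0$.
Viewing $N_0$ as an $A$-module, we have $\eta(N_0)=[K':K]\overline{\eta}(N)$.

If $N \in \calT_{\overline{\theta}}$, then $N_0 \in \calT_\theta$.
Indeed, $\rmt_\theta N_0$ is stable under $K'$, and $N_0/\rmt_\theta N_0$ gives
a factor module of $N$ on which $\overline{\theta} \le 0$.
If $M \in \calT_\theta$, then
$M \otimes_K \overline{K} \in \calT_{\overline{\theta}}$.
Indeed, for any factor module $N$ of it, we can take $N_0$ to be a factor
module of $M \otimes_K K' \in \calT_\theta$.
The dual statements hold for $\calF_\theta$.
Consequently $\eta \in D(\theta)$ if and only if
$\overline{\eta} \in D(\overline{\theta})$.

Apply (i) and \eqref{Eq_filt} to $\overline{A}$, noting that $\overline{\theta}$
is constant on each of its categories $\calL_j$. We get a finite subset of
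$\calT_{\overline{\theta}} \cup \calF_{\overline{\theta}}[1]$ such that any
element of $D(\overline{\theta})+\R\overline{\theta}$ which is nonnegative on
it belongs to $D(\overline{\theta})$.
Passing from $N$ to $N_0$, we get a finite set $\calX \subset \calC$ such that
\begin{align}\label{Eq_descent}
D(\theta)=\{\eta \in D(\theta)+\R\theta \mid \text{$\eta \ge 0$ on $\cal X$}\}.
\end{align}
By \eqref{Eq_filt}, we may replace the objects of $\calX$ with their factors in
$\bigcup_j \calL_j$. We may also assume that each
$\calX_i:=\calX \cap \calL_i$ is nonempty.
Let $\eta \in D(\theta)$, and $a \ge 0$ be its minimum on $\calX_i$.
Since $\theta-\theta_i \in C(\theta)$, the element $\eta-a\theta_i$ is in
$D(\theta)+\R\theta$. It is nonnegative on $\calX$, so it is in $D(\theta)$
by \eqref{Eq_descent}. This means that $\eta \ge a$ on $\calL_i$.
\end{proof}

\begin{Cor}\label{Cor_lambda}
Let $\eta \in D(\theta)$ and $\xi:=\pi(\eta)$.
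\begin{enumerate}
\item
We have $\eta=\sum_{i=1}^m \lambda_i(\eta)\theta_i+\rho(\xi)$, and
$\lambda_i(\rho(\xi))=0$ for all $i$.
\item
We have $\eta \in D^\circ(\theta_i)$ if and only if $\lambda_i(\eta)>0$.
Thus $L(\theta)=D(\theta) \setminus \bigcup_{i=1}^m D^\circ(\theta_i)$.
\item
The element $\xi$ is separated.
\end{enumerate}
\end{Cor}

\begin{proof}
Let $\calH$ be adapted to $\xi$.

(1)
By \eqref{Eq_filt}, $\eta-\sum_i a_i\theta_i \in D(\theta)$ if and only if
$a_i \le \lambda_i(\eta)$ for all $i$. So
$\eta-\sum_i \lambda_i(\eta)\theta_i$ is in $L(\theta)$, and
equals $\rho(\xi)$ by Proposition \ref{Prop_fiber}.

(2)
By Lemma \ref{Lem_kernel}, $\eta \in D^\circ(\theta_i)$ means
$\calH^\eta \subset \calH^{\theta_i}$. This holds by (1) if $\lambda_i(\eta)>0$.
If $\lambda_i(\eta)=0$, then some $Y \in \calL_i$ has $\eta(Y)=0$
and $\theta_i(Y)=1$.

(3)
The category $\calS:=\Filt(\calH^\theta \cup \calH^{\rho(\xi)})$ is a Serre
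subcategory of $\calH$. By \eqref{Eq_adapted} and \eqref{Eq_filt},
it is enough to show that each $X \in \calL_i$ is in $\calS$.
By (1), some $Y \in \calL_i$ is killed by $\rho(\xi)$.
Regard $X$ and $Y$ as models, and put $Z:=X \cap Y \in \calC$.
The mapping cones of $Z \to X$ and $Z \to Y$ are in
$\calW[1]=\calT'[1]*\calF'[1]$. So the kernels and the cokernels of these
morphisms in $\calH$ are in $\calH^\theta$.
Hence $Y \in \calS$ implies $Z \in \calS$, and then $X \in \calS$.
\end{proof}

\subsection{The image $P(\theta)$}

We now describe $P(\theta)$ inside $\calW$. Note that a bounded element is not
assumed to factor through $K_0(\mod A)$.

\begin{Prop}\label{Prop_image}
An element $\xi \in K_0(\calW)_\R^*$ is in $P(\theta)$
if and only if it is bounded.
\end{Prop}

\begin{proof}
Let $\xi=\pi(\eta)$ with $\eta \in D(\theta)$, and let $W$ be cocyclic with
respect to $f \colon W \to A^*$. Then
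$\Ker f \in \ovcalF_\theta=\calW*\calF_\theta$ has no nonzero submodule in
$\calW$, so $\Ker f \in \calF_\theta$. Hence
$\xi(W) \le \eta(\Image f) \le \eta(\rmt_\eta A^*)$.
The cyclic objects are treated dually.

Conversely, let $\xi$ be bounded, say $\xi \le b$ on the cocyclic objects.
Take a heart $\calH$ adapted to $\xi$.
By Proposition \ref{Prop_fiber}, \eqref{Eq_adapted} and \eqref{Eq_filt},
we have to show $\widetilde{\xi}(X)<\infty$ for $X \in \calL_i$.
The integral element $\sum_j \theta_j \sim \theta$ has the value $1$ on $X$.
So any filtration of $X$ in $\calH$ has exactly one factor outside
$\calH^\theta$. It therefore suffices to bound $\xi$ on the subobjects and the
factor objects of $X$ in $\calH^\theta$. By duality, we only consider a
subobject $Z \in \calH^\theta$, which is in $\calT'$ by \eqref{Eq_sub_C}.

If $X \in \calT_\theta$, put $X':=X$. If $X=F[1]$, put $X':=I/F$ for an
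injective hull $I$ of $F$. In both cases, $Z \to X$ factors through $X'$.
An embedding $X' \subset (A^*)^{\oplus r}$, independent of $Z$, then gives
$f_1,\ldots,f_r \colon Z \to A^*$.
Let $Z_j$ be the largest subobject of $Z$ in $\calW$ killed by
$f_1,\ldots,f_j$. Each $Z_{j-1}/Z_j$ is cocyclic with respect to $f_j$.
The torsion part of $Z_r$ for $(\calT',\calF')$ is a subobject of $X$ in $\calH$
by \eqref{Eq_submodule}, and its morphism to $X$ is zero.
So $Z_r \in \calF'$, and $\xi(Z) \le rb+\xi(Z_r) \le rb$.
\end{proof}

\section{Separation over torsionless-finite algebras}\label{Sec_tf}

In this section, $\theta \in K_0(\proj A)_\R$ is arbitrary again.

\begin{Thm}\label{Thm_tf}
If $A$ is torsionless-finite, then every $\xi \in P(\theta)$ is separated.
\end{Thm}

\begin{Rem}\label{Rem_examples}
The opposite of a torsionless-finite algebra is torsionless-finite
\cite[Corollary 2.2]{Ringel}, so we may argue by duality.
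A list of such algebras is in \cite[Section 5]{Ringel}.
Hereditary algebras and algebras with radical square zero are obvious examples.
Over a string algebra, the images of two distinct arrows in a projective module
intersect trivially. By the classification in \cite{BR}, its indecomposable
submodules are then string modules with simple top, which are finite in number.
\end{Rem}

We assume that $A$ is torsionless-finite, and fix $\xi \in P(\theta)$,
$\eta:=\rho(\xi)$ and a heart $\calH$ adapted to $\xi$.
The assumption on $A$ is used only in the next lemma.

\begin{Lem}\label{Lem_gap}
There exists $\epsilon>0$ with the following properties.
\begin{enumerate}
\item
If $Y \in \calT_\theta$ and $\eta(Y)<\epsilon$, then $\Ext_A^1(Y,\calF_\xi)=0$.
\item
If $F \in \calF_\theta$ and $\eta(F[1])<\epsilon$, then
$\Ext_A^1(\calT_\xi,F)=0$. Moreover every subobject $Z \in \calH^\theta$
of $F[1]$ satisfies $\xi(Z)=0$.
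\end{enumerate}
\end{Lem}

\begin{proof}
(1)
For $Y \in \calT_\theta$, consider the function
$e_Y(W):=\dim_K \Ext_A^1(Y,W)$ of $W \in \calF_\xi$.
Take $0 \to \Omega Y \to P \to Y \to 0$ with $P$ projective.
Since $\Hom_A(Y,W)=0$, we have
\begin{align*}
e_Y(W)=\dim_K \Hom_A(\Omega Y,W)-\dim_K \Hom_A(P,W).
\end{align*}
As $A$ is torsionless-finite, all $e_Y$ lie in a finite dimensional real
vector space. Let $V_\epsilon$ be the span of those $e_Y$ with
$\eta(Y)<\epsilon$. Then $V_\epsilon$ is a constant space $V$ for
small $\epsilon>0$, and we have to show $V=0$.

Fix $0 \ne W \in \calF_\xi$, and let $0 \to W \to E \to Y \to 0$ be non-split.
Then $E/\rmt_\theta E \in \calW$. The cokernel of $W \to E/\rmt_\theta E$
is in $\calW$ and is a factor module of $Y$, so it is zero.
Hence the kernel $W' \in \calW$ of this map fits into
$0 \to W' \to \rmt_\theta E \to Y \to 0$, and $W' \ne 0$ because the original
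sequence does not split. From $\eta(\rmt_\theta E) \ge 0$, we get
\begin{align*}
\eta(Y) \ge \min\{-\xi(W'') \mid \text{$0 \ne W'' \subset W$ in $\calW$}\}>0.
\end{align*}
So for $\epsilon$ smaller than this minimum, all functions in $V_\epsilon$
vanish at $W$. Since $W$ is arbitrary, $V=0$.

(2)
The first claim is dual to (1). We have $Z \in \calT'$ by \eqref{Eq_sub_C},
and $\calT_\xi \subset \calT'$. So $\rmt_\xi Z$ is a subobject of $F[1]$ by
\eqref{Eq_submodule}, and it is zero by the first claim.
Thus $\xi(Z) \le 0$, which gives $\xi(Z)=0$.
\end{proof}

\begin{Lem}\label{Lem_simple}
Let $Y \in \calT$ have no nonzero proper submodule in $\calT$, and satisfy
$\eta(Y)<\epsilon$. Then $Y \in \calH^\theta*\calH^\eta$.
\end{Lem}

\begin{proof}
Subobjects are taken in $\calH$ in this proof.
A nonzero subobject $Y_1$ of $Y$ is in $\calT$, and the homomorphism
$Y_1 \to Y$ of modules is surjective by the assumption on $Y$.
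Hence $Y/Y_1=F[1]$ for its kernel $F \in \calF$. We take
\begin{align}\label{Eq_F}
0 \to W \to F \to F' \to 0 \quad (W \in \calF',\ F' \in \calF_\theta).
\end{align}
As $F'[1]$ is a factor object of $Y$, Lemma \ref{Lem_gap} (2) applies to $F'$.

We first claim that $\xi(Y_2/Y_1)=0$ for all subobjects
$Y_1 \subset Y_2 \subset Y$ with $Y_1 \notin \calH^\theta$ and
$Y_2/Y_1 \in \calH^\theta$.
By \eqref{Eq_submodule}, $\rmt_\theta Y_1$ is a nonzero subobject of $Y_1$ with
factor in $\calT'$, so we may assume $Y_1 \in \calT_\theta$.
Let $Y_3 \in \calT_\theta$ be the factor module of $Y_1$ by its submodule $W$.
Then $0 \to Y_3 \to Y \to F'[1] \to 0$ is exact in $\calH$,
so $\eta(Y_3)<\epsilon$. By Lemma \ref{Lem_gap} (1), both ends of
\begin{align*}
\Hom_A(Y_1,\rmf_\xi W) \to \Hom_A(W,\rmf_\xi W) \to \Ext_A^1(Y_3,\rmf_\xi W)
\end{align*}
vanish. Thus $\rmf_\xi W=0$, and $W \in \calF' \cap \ovcalT_\xi$ is killed
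by $\xi$. Now $Y_2/Y_1 \subset F[1]$ is an extension of a subobject of $F'[1]$
by a subobject of $W[1]$. So Lemma \ref{Lem_gap} (2) proves the claim.

By the claim, the mass of a filtration of $Y$ is the value of $\xi$ on its
largest term in $\calH^\theta$. Therefore
\begin{align*}
\eta(Y)=\sup\{\xi(Z) \mid Z \subset Y,\ Z \in \calH^\theta\}.
\end{align*}
If only $Z=0$ occurs here, then $Y \in \calH^\eta$.
Otherwise apply \eqref{Eq_F} to a nonzero subobject $Y_1 \in \calH^\theta$,
and let $Z_0$ be the kernel of $Y \to F'[1]$.
It is an extension of $W[1]$ by $Y_1$, so $Z_0 \in \calH^\theta$.
For any $Z$ as above, Lemma \ref{Lem_gap} (2) gives
$\xi(Z) \le \xi(Z+Z_0)=\xi(Z_0)$.
Hence $\eta(Y)=\xi(Z_0)$, and $Y/Z_0 \in \calH^\eta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm_tf}]
Any $X \in \calH$ has a filtration of mass greater than $\eta(X)-\epsilon$.
Its factors outside $\calH^\theta$ satisfy $\eta<\epsilon$,
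so we may assume $\eta(X)<\epsilon$.
Since $\calH=\calF[1]*\calT$, we may also assume $X \in \calT$ by duality.
By \eqref{Eq_submodule} and induction on the dimension, $X$ is filtered in
$\calH$ by modules as in Lemma \ref{Lem_simple}.
Hence $X \in \Filt(\calH^\theta \cup \calH^\eta)$.
\end{proof}

\section{The main results}\label{Sec_main}

We now deduce the statements in the introduction.

\begin{proof}[Proof of Theorem \ref{Thm_integral}]
Every $\xi \in P(\theta)$ is separated by Corollary \ref{Cor_lambda} (3).
So by Proposition \ref{Prop_fiber} and Theorem \ref{Thm_product},
the TF equivalence classes in $D(\theta)$ are the pairwise distinct sets
$\sum_{i \in I}\R_{>0}\theta_i+\rho(E)$.
We recover $E$ by applying $\pi$, and $I$ by Corollary \ref{Cor_lambda} (1)(2).
This proves (1) and the formula for the inverse.

The equations in (2) hold by $\lambda_i(\rho(\xi))=0$ and
Theorem \ref{Thm_finite}. They determine $\rho(\xi)$ linearly in terms of their
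right-hand sides, because $\calW$ and $X_1,\ldots,X_m$ generate
$K_0(\sfD(A))$. The maximum is $\xi(\rmt_\xi M_i)$.
The module $\rmt_\xi M_i$ depends only on the TF equivalence class of $\xi$,
and has finitely many possible classes in $K_0(\calW)$. This proves (2).

Finally, (3) follows from Proposition \ref{Prop_image} and
Theorem \ref{Thm_product} (3).
\end{proof}

\begin{proof}[Proof of Corollary \ref{Cor_open}]
We have $\eta \in D^\circ(\theta)$. Since
$\theta_i \in C(\theta) \subset C(\eta)$, Corollary \ref{Cor_lambda} (2) gives
$\lambda_i(\eta)>0$ for all $i$. These coefficients stay positive after
subtracting $\epsilon\theta$ for small $\epsilon$.
So Theorem \ref{Thm_product} (1) applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm_real}]
(1) follows from Proposition \ref{Prop_fiber} and Theorem \ref{Thm_product} (1).

(2) follows from Proposition \ref{Prop_discrete} and Theorem \ref{Thm_product}.
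An interior point of $P(\theta)$ is a convex combination of rational points
of $P(\theta)$, because these are dense in the interior.

(3)
We first check that every $\xi \in P(\theta)$ is separated for every $\theta$.
If $A$ is torsionless-finite, this is Theorem \ref{Thm_tf}.
Let $A$ have at most three simple modules.
If $\theta$ is a positive multiple of an integral element, we use
Corollary \ref{Cor_lambda} (3). Otherwise the kernel of $\theta$ on
$K_0(\mod A)$ has rank at most one. Then $\xi$ is a positive multiple of an
integer-valued element, and we use Proposition \ref{Prop_discrete}.

By Theorem \ref{Thm_product}, it remains to show that
$I \mapsto \sum_{i \in I}E_i$ is a bijection onto $\TF_A^{C(\theta)}$.
We use induction on $\dim C(\theta)$, the case $\theta=0$ being trivial.
Take $0 \ne \alpha \in C(\theta)$ with $\dim C(\alpha)$ minimal.
For $0 \ne \zeta \in C(\alpha)$, the cone $C(\zeta)$ is the intersection of
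$C(\alpha)$ with a linear subspace by Lemma \ref{Lem_kernel}.
So $C(\zeta)=C(\alpha)$ by minimality, and $C(\alpha) \setminus \{0\}$
is a single class.

Since $\theta \in D(\alpha)$, we can write $\theta=\zeta+\beta$ with
$\zeta \in C(\alpha)$ and $\beta \in L(\alpha)$.
By the first paragraph applied to $\alpha$, there is a heart $\calH$ in which
$\alpha$ and $\beta$ are separated. Lemma \ref{Lem_kernel} gives
\begin{align*}
\calH^\theta \subset \calH^\alpha \cap \calH^\beta
\subset \calH^\zeta \cap \calH^\beta=\calH^\theta,
\end{align*}
so $\theta \sim \alpha+\beta$. By Lemma \ref{Lem_separated},
$\dim C(\beta)<\dim C(\theta)$, and the classes in $C(\theta)$ are the pairwise
distinct sets $E$ and $(C(\alpha) \setminus \{0\})+E$ for
$E \in \TF_A^{C(\beta)}$. The induction hypothesis for $\beta$ completes
the proof.
\end{proof}

The sets $D(\theta)$ and $C(\theta)$ make sense for any abelian length category
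with finitely many simple objects. Our last example shows that the correspondence
fails there, even if $\theta$ is integral.

\begin{Ex}\label{Ex_fail}
Let $B$ be the path algebra of the quiver with three arrows from $1$ to $2$.
Put $q:=(3+\sqrt{5})/2$ and $\xi(N):=q\dim_K N_1-\dim_K N_2$.
The indecomposable preprojective modules $P_1,P_2,P_3,\ldots$ have dimension
vectors $(0,1),(1,3),(3,8),\ldots$, and $\xi(P_k)=-q^{1-k}$.
On all other indecomposable modules, $\xi$ is positive.
Hence $\calF_\xi$ consists of the preprojective modules, and $\calW_\xi=0$.

Let $\calA$ be the category of triples $(V,N,\varphi)$, where $V$ is a finite
dimensional vector space, $N \in \mod B$, and
$\varphi \colon V \otimes_K \bigoplus_{k \ge 1}P_k \to N$ is a homomorphism.
It is an abelian length category with three simple objects and
finite dimensional morphism spaces. For $\theta:=\dim_K V$, we have
\begin{align*}
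\calT_\theta=\{(V,N,\varphi) \mid \text{$\varphi$ is surjective}\}, \quad
\calW_\theta=\mod B, \quad \calF_\theta=0, \quad C(\theta)=\R_{\ge 0}\theta.
\end{align*}
The fiber $\pi^{-1}(\xi)$ consists of the functions $\eta_a:=a\dim_K V+\xi(N)$
for $a \in \R$. Put $a_0:=\sum_{k \ge 1}q^{1-k}$.

Let $0 \ne (V,N,\varphi) \in \calT_\theta$. For some $k$, the module $N$ is a
factor module of $V \otimes_K (P_1 \oplus \cdots \oplus P_k) \in \calF_\xi$, so
\begin{align*}
\xi(N) \ge \dim_K V \cdot \xi(P_1 \oplus \cdots \oplus P_k)>-a_0\dim_K V.
\end{align*}
The first inequality is an equality for $V=K$ and
$N=P_1 \oplus \cdots \oplus P_k$.
Hence $\eta_a \in D(\theta)$ if and only if $a \ge a_0$.
For all these $a$, including $a_0$, the function $\eta_a$ is positive on the
nonzero objects of $\calT_\theta*\calT_\xi$, and negative on those of
$\calF_\xi$. So both semistable torsion pairs of $\eta_a$ are
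$(\calT_\theta*\calT_\xi,\calF_\xi)$.
Thus the fiber of $D(\theta)$ over $\xi$ meets only one TF equivalence class,
whereas Theorem \ref{Thm_integral} would predict two.
\end{Ex}

\end{document}
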